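\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of global well-posedness for 2d mZK]{A short proof of global well-posedness\\ below the energy space for the\\ 2d modified Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya, Farah and Roudenko proved that the modified Zakharov-Kuznetsov equation on the plane is globally well-posed in $H^s$, $s>\frac34$, with polynomial growth of the norm. The data are arbitrary in the defocusing case and lie below the ground state mass in the focusing case. We give a short, self-contained proof of this theorem. The $I$-method is replaced by Bourgain's high-low decomposition and a single trilinear estimate, which comes from H\"older's inequality, Kato smoothing and a maximal function bound.
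\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem (IVP) for the modified Zakharov-Kuznetsov (mZK) equation,
\begin{equation}\label{mzk}
\begin{cases}
v_t+\partial_x\Delta v+\sigma\,\partial_x(v^3)=0, \qquad (x,y)\in\R^2,\ t>0,\\
v(x,y,0)=v_0(x,y).
\end{cases}
\end{equation}
The unknown $v$ is real. The equation is focusing if $\sigma=1$ and defocusing if $\sigma=-1$. Its quadratic counterpart goes back to the work of Zakharov and Kuznetsov \cite{ZK} on ion-acoustic waves in a magnetized plasma.

The local theory of \eqref{mzk} began in $H^1$ with Biagioni and Linares \cite{BL}. It was extended to $H^s$ for $s>\frac34$ by Linares and Pastor \cite{LPlwp}, for $s>\frac14$ by Ribaud and Vento \cite{RV}, and for $s=\frac14$ by Kinoshita \cite{Ki}. Global solutions below $H^1$ were first constructed by Linares and Pastor \cite{LP}, for $s>\frac{53}{63}$. Bhattacharya, Farah and Roudenko \cite{BFR} reached $s>\frac34$ with the $I$-method of \cite{CKSTT}. Recently Nowicki-Koth \cite{NK} reached $s>\frac23$ by the same method, using a sharper $L^4$ estimate. Small data in a scale-invariant space were treated by Correia and Kinoshita \cite{CK}. Our aim is a simple proof of the theorem of \cite{BFR}.

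The flow conserves the mass $\norm{v(t)}_{L^2}^2$ and the energy
\[
\E[v]=\frac12\int_{\R^2}|\nabla v|^2\,dxdy-\frac\sigma4\int_{\R^2}v^4\,dxdy.
\]
It also commutes with the mass-preserving rescaling
\begin{equation}\label{scaling}
v_\lambda(x,y,t)=\lambda^{-1}v(\lambda^{-1}x,\lambda^{-1}y,\lambda^{-3}t).
\end{equation}
Let $\varphi$ denote the ground state, that is, the positive radial $H^1$ solution of $\Delta\varphi-\varphi+\varphi^3=0$. Weinstein's inequality \cite{W} states that
\begin{equation}\label{GN}
\norm{f}_{L^4}^4\le 2\norm{\varphi}_{L^2}^{-2}\,\norm{f}_{L^2}^2\norm{\nabla f}_{L^2}^2,\qquad f\in H^1(\R^2).
\end{equation}

Write $U(t)=e^{-t\partial_x\Delta}$ and $\D F(t)=\int_0^tU(t-t')F(t')\,dt'$. By an \emph{$H^s$ solution} on $[0,T]$ we mean a real function $v\in C([0,T];H^s)$ such that $\partial_x(v^3)\in L^1([0,T];H^s)$ and
\begin{equation}\label{duhamel}
v=U(t)v_0-\sigma\,\D\,\partial_x(v^3).
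\end{equation}
This class is preserved by restriction, concatenation and rescaling. Remark \ref{rem:xsb} shows that it coincides with the class of solutions used in \cite{BFR}. We prove the following.

\begin{thm}\label{thm:main}
Let $s>\frac34$ and $v_0\in H^s(\R^2)$. If $\sigma=1$, assume that $\norm{v_0}_{L^2}<\norm{\varphi}_{L^2}$. Then for every $T>0$ the IVP \eqref{mzk} has a unique $H^s$ solution on $[0,T]$, and the map $v_0\mapsto v\in C([0,T];H^s)$ is locally Lipschitz. If $\frac34<s\le1$, then
\begin{equation}\label{growth}
\sup_{t\in[0,T]}\norm{v(t)}_{H^s}\le C(1+T)^{\frac{s(1-s)}{4s-3}},
\end{equation}
where $C$ depends only on $s$, $\norm{v_0}_{L^2}$ and $\norm{v_0}_{H^s}$.
\end{thm}

\begin{rem}
The growth exponent obtained in \cite{BFR} for $\frac34<s<1$ is $\frac{1-s}{4s-3}+$, so \eqref{growth} implies the bound there. The theorem is also stated in \cite{BFR} for the function $u$ defined by $u(ax+by,ax-by,t)=v(x,y,t)$, with $a=2^{-2/3}$ and $b=\sqrt3\,a$. That version follows at once, since the Sobolev norms of $u$ and $v$ are comparable and $\norm{u}_{L^2}^2=2ab\norm{v}_{L^2}^2$. We do not recover the wider range or the smaller growth exponent of \cite{NK}.
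\end{rem}

The proof rests on one inequality. If two solutions $v,w$ start in a fixed ball of $H^s$, $s>\frac34$, then on a fixed time interval
\begin{equation}\label{key}
\norm{v(t)-w(t)-U(t)(v_0-w_0)}_{H^1}\lesssim\norm{v_0-w_0}_{L^2}.
\end{equation}
We rescale the datum so that its part $h$ above frequency $N$ has $L^2$ norm at most $1/N$, while the rest is bounded in $H^1$. By \eqref{key}, the energy of $v(t)-U(t)h$ then changes by $O(1/N)$ in each time step. This is the rate given by the almost conservation law of \cite{BFR}. Both \eqref{key} and the local theory come from the same trilinear estimate. We need no Bourgain spaces, Strichartz or bilinear estimates, or fractional Leibniz rules. We also avoid differentiating a modified energy, and with it the case analysis of the resulting multipliers.

The ingredients have a long history. The high-low iteration is due to Bourgain \cite{B}. Fonseca, Linares and Ponce \cite{FLP} combined it with smoothing estimates to treat the critical generalized KdV equation, also for $s>\frac34$. Their method was applied to mZK in \cite{LP}, which is the work closest to ours. Pairing Kato smoothing with maximal functions is the method of Kenig, Ponce and Vega \cite{KPV}, used for mZK in \cite{BL, LPlwp, RV}. Smoothing of the Duhamel term was shown for modified KdV by Linares and Scialom \cite{LS}, and for mZK by Linares, Pastor and Drumond Silva \cite{LPS} through the dual Kato estimate; see also \cite{COS}. What we add is the form \eqref{key}, with only the $L^2$ norm of the difference on the right, and the observation that it carries the high-low iteration down to $s>\frac34$.

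Section \ref{S:linear} fixes notation and proves the linear estimates, and Section \ref{S:tri} proves the trilinear estimate. The local theory, including \eqref{key}, is in Section \ref{S:local}. The iteration is carried out in Section \ref{S:almost}, and Theorem \ref{thm:main} is deduced in Section \ref{S:main}.

\section{Notations and linear estimates}\label{S:linear}

Let $\zeta=(\xi,\eta)$ be the variable dual to $(x,y)$, and let $\jap{\zeta}=(1+|\zeta|^2)^{1/2}$. The symbol of $U(t)$ is $e^{it\omega}$, where $\omega(\zeta)=\xi(\xi^2+\eta^2)$. The letters $K,K_j,L$ range over $\{1,2,4,\dots\}$. We let $P_1$ be the sharp Fourier projection onto $\{|\zeta|\le1\}$, and $P_K$, $K\ge2$, the one onto $\{K/2<|\zeta|\le K\}$. In mixed norms such as $L^p_xL^q_{y,T}$, the subscript $T$ means that time runs over $[0,T]$. Implicit constants in Sections \ref{S:linear}--\ref{S:local} depend at most on the Sobolev indices.

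\subsection{Function spaces}
For $r\ge0$, let $Y^r_T$ consist of the functions
\[
u=U(t)f+\D F,\qquad f\in H^r,\quad F\in L^1_TH^r,
\]
with the norm $\norm{u}_{Y^r_T}=\norm{f}_{H^r}+\norm{F}_{L^1_TH^r}$. Here $f=u(0)$ and $F=(\partial_t+\partial_x\Delta)u$ are determined by $u$. Thus $Y^r_T$ is a Banach space contained in $C([0,T];H^r)$, and $\norm{u}_{L^\infty_TH^r}\le\norm{u}_{Y^r_T}$. The $H^s$ solutions are exactly the real solutions of \eqref{duhamel} in $Y^s_T$. Orthogonality and Minkowski's inequality give
\begin{equation}\label{square}
\Big(\sum_KK^{2r}\norm{P_Ku}_{Y^0_T}^2\Big)^{1/2}\lesssim\norm{u}_{Y^r_T}.
\end{equation}

\subsection{Linear estimates}
The next lemma is known, with $\frac34+$ in place of $\frac34$, from Faminskii \cite{F} and Linares and Pastor \cite{LPlwp}; see \cite[Section 2]{LP}. That version would be enough for us, but we include a proof. It uses the frequency coordinates of Gr\"unrock and Herr \cite{GH} and van der Corput's lemma \cite[Chapter VIII, \S1.2]{S}: if $k\ge2$ and a smooth real phase satisfies $|\phi^{(k)}|\ge\Lambda$ on an interval $J$, then
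\[
\Big|\int_Je^{i\phi}\psi\Big|\le c_k\Lambda^{-1/k}\big(\norm{\psi}_{L^\infty}+\norm{\psi'}_{L^1}\big).
\]

\begin{lemma}\label{lem:linear}
Let $0<T\le1$ and $q\in\{2,4\}$. For $u\in Y^0_T$ and $F\in L^2_TL^2$,
\begin{align}
\norm{P_Ku}_{L^\infty_xL^2_{y,T}}&\lesssim K^{-1}\norm{P_Ku}_{Y^0_T},\label{kato}\\
\norm{P_Ku}_{L^q_xL^\infty_{y,T}}&\lesssim K^{3/4}\norm{P_Ku}_{Y^0_T},\label{max}\\
\norm{\D P_KF}_{L^\infty_TL^2}&\lesssim K^{-1}\norm{F}_{L^1_xL^2_{y,T}}.\label{dual}
\end{align}
\end{lemma}

\begin{proof}
We have $\D F(t)=\int_0^T\mathbf 1_{\{t>t'\}}U(t)\,U(-t')F(t')\,dt'$. By Minkowski's inequality, it is therefore enough to prove \eqref{kato} and \eqref{max} for $u=U(t)f$ with $f=P_Kf$.

Let $K\ge2$. For fixed $\eta$, the map $\xi\mapsto\omega$ is increasing. Changing variables accordingly and applying Plancherel's theorem in $(y,t)$, we find for each $x$ that
\[
\iint_{\R^2}|U(t)f|^2\,dydt=c\int_{\R^2}\frac{|\widehat f(\zeta)|^2}{3\xi^2+\eta^2}\,d\zeta\lesssim K^{-2}\norm{f}_{L^2}^2.
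\]
For $K=1$, the Cauchy-Schwarz inequality in $\xi$ gives $\norm{U(t)f}_{L^\infty_xL^2_y}\lesssim\norm{f}_{L^2}$ for each $t$. This proves \eqref{kato}. Estimate \eqref{dual} follows by duality, because
\[
(\D P_KF(t),f)_{L^2}=\int_0^t\big(F(t'),U(t')P_KU(-t)f\big)_{L^2}\,dt'.
\]

To prove \eqref{max} for $K\ge2$, write $\xi=\alpha+\beta$ and $\eta=\sqrt3(\alpha-\beta)$, so that $\omega=4(\alpha^3+\beta^3)$. Choose nonnegative $\psi_1,\psi_2\in C_c^\infty(\R)$, with $\psi_1=0$ near the origin, such that
\[
\chi(\zeta):=\psi_1(\alpha)\psi_2(\beta)+\psi_2(\alpha)\psi_1(\beta)\ge1\quad\text{for }\tfrac12\le|\zeta|\le1.
\]
The function $G(x,y,t)=\int e^{i(x\xi+y\eta+t\omega)}\chi\,d\zeta$ is a sum of two products of one-dimensional integrals. Van der Corput's lemma, with $k=2$ for $\psi_1$ and $k=3$ for $\psi_2$, yields $|G|\lesssim\jap{t}^{-1/2}\jap{t}^{-1/3}$. If $|x|\ge C|t|$ with $C$ large, two integrations by parts in $\xi$ yield $|G|\lesssim\jap{x}^{-2}$. Hence
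\begin{equation}\label{kernel}
H(x):=\sup_{y\in\R,\ |t|\le K^3}|G(x,y,t)|\lesssim\jap{x}^{-5/6}\mathbf 1_{\{|x|\le CK^3\}}+\jap{x}^{-2}.
\end{equation}
For $K=1$ we take instead any nonnegative $\chi\in C_c^\infty(\R^2)$ with $\chi\ge1$ on the unit disc. Then \eqref{kernel} holds by integration by parts alone.

Define $Sg(t)$, $t\in[0,T]$, by $\widehat{Sg(t)}=e^{it\omega}\chi(\zeta/K)^{1/2}\,\widehat g$. The operator $SS^*$ is convolution with $cK^2G(Kx,Ky,K^3t)$, which is dominated by $cK^2H(Kx)$. By \eqref{kernel}, this last function has norm $O(K^{3/2})$ both in $L^1_x$ and in $L^2_x$. Young's inequality in $x$ now gives
\[
\norm{SS^*F}_{L^q_xL^\infty_{y,T}}\lesssim K^{3/2}\norm{F}_{L^{q'}_xL^1_{y,T}},\qquad q=2,4.
\]
Therefore $\norm{Sg}_{L^q_xL^\infty_{y,T}}\lesssim K^{3/4}\norm{g}_{L^2}$. Since $U(t)f=Sg$ for some $g$ with $\norm{g}_{L^2}\le\norm{f}_{L^2}$, we obtain \eqref{max}.
\end{proof}

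\section{A trilinear estimate}\label{S:tri}

The first term on the left of \eqref{tri} will give the local theory. The second gains a full derivative and will give \eqref{key}.

\begin{lemma}\label{lem:tri}
Let $s>\frac34$, $0\le r\le s$ and $0<T\le1$. Then $F=\partial_x(u_1u_2u_3)$ satisfies
\begin{equation}\label{tri}
\norm{F}_{L^2_TH^r}+\norm{\D F}_{L^\infty_TH^{r+1}}\lesssim\norm{u_1}_{Y^r_T}\norm{u_2}_{Y^s_T}\norm{u_3}_{Y^s_T}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize the three norms on the right to be $1$. By \eqref{square}, the sequences
\[
a_K=K^r\norm{P_Ku_1}_{Y^0_T},\qquad b_K=K^s\norm{P_Ku_2}_{Y^0_T},\qquad c_K=K^s\norm{P_Ku_3}_{Y^0_T}
\]
are bounded in $\ell^2$. Put $\norm{F}_*=\norm{F}_{L^2_TL^2}+\norm{\D F}_{L^\infty_TH^1}$. By orthogonality, it suffices to bound the sequence $K^r\norm{P_KF}_*$ in $\ell^2$.

Expand $u_1u_2u_3$ into the products $\Pi=P_{K_1}u_1\,P_{K_2}u_2\,P_{K_3}u_3$. The expansion converges in $C([0,T];L^1)$, since $H^s\subset L^4$. Let $L\ge L'\ge L''$ be the numbers $K_1,K_2,K_3$ in decreasing order. Because $r\le s$, we have $K_1^r(K_2K_3)^s\ge L^r(L'L'')^s$.

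For $p=1,2$, apply H\"older's inequality with the factor of frequency $L$ in $L^\infty_xL^2_{y,T}$ and the other two in $L^{2p}_xL^\infty_{y,T}$. By \eqref{kato} and \eqref{max},
\[
\norm{\Pi}_{L^p_xL^2_{y,T}}\lesssim\frac{(L'L'')^{3/4}}{L}\cdot\frac{a_{K_1}b_{K_2}c_{K_3}}{K_1^r(K_2K_3)^s}
\le L^{-1-r}(L'L'')^{\frac34-s}\,a_{K_1}b_{K_2}c_{K_3}.
\]
Next, $P_K\Pi=0$ unless $K<6L$, and \eqref{dual} gives
\[
\norm{P_K\partial_x\Pi}_*\lesssim K\big(\norm{\Pi}_{L^2_xL^2_{y,T}}+\norm{\Pi}_{L^1_xL^2_{y,T}}\big).
\]
We sum over $L'$ and $L''$, using $s>\frac34$ and the boundedness of the three sequences. The result is
\[
K^r\norm{P_KF}_*\lesssim\sum_{L>K/6}\Big(\frac KL\Big)^{1+r}(a_L+b_L+c_L).
\]
The right side is bounded in $\ell^2$ by Young's inequality for sequences.
\end{proof}

\section{Local existence and a difference estimate}\label{S:local}

\begin{thm}\label{thm:local}
Let $s>\frac34$ and $R\ge1$. There is $\delta=\delta(s,R)\in(0,1]$ such that every $v_0$ with $\norm{v_0}_{H^s}\le R$ has an $H^s$ solution on $[0,\delta]$. Two such solutions $v,w$ satisfy, for $0\le t\le\delta$,
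\begin{align}
\norm{v(t)-w(t)}_{H^s}&\le2\norm{v_0-w_0}_{H^s},\label{lip}\\
\norm{v(t)-w(t)-U(t)(v_0-w_0)}_{H^1}&\lesssim R^2\norm{v_0-w_0}_{L^2}.\label{diff}
\end{align}
On any interval $[0,T]$, an $H^s$ solution is determined by its initial datum.
\end{thm}

\begin{proof}
Let $v,w$ be real functions in the closed ball of radius $2R$ in $Y^s_\delta$, and let $r\in\{0,s\}$. Apply Lemma \ref{lem:tri} to $v^3-w^3=(v-w)(v^2+vw+w^2)$ with $u_1=v-w$. By the Cauchy-Schwarz inequality in time,
\begin{equation}\label{contraction}
\norm{\D\,\partial_x(v^3-w^3)}_{Y^r_\delta}\le C\delta^{1/2}R^2\norm{v-w}_{Y^r_\delta}\le\tfrac12\norm{v-w}_{Y^r_\delta},
\end{equation}
provided that $\delta\le\delta(s,R)$. Taking $r=s$, first with $w=0$, we see that the right side of \eqref{duhamel} maps the ball to itself and is a contraction. This gives existence.

For two of these solutions, \eqref{duhamel} and \eqref{contraction} imply
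\[
\norm{v-w}_{Y^r_\delta}\le2\norm{v_0-w_0}_{H^r},\qquad r\in\{0,s\}.
\]
The case $r=s$ contains \eqref{lip}. The left side of \eqref{diff} equals $\norm{\D\,\partial_x(v^3-w^3)(t)}_{H^1}$. By Lemma \ref{lem:tri} with $r=0$, this is $O(R^2\norm{v-w}_{Y^0_\delta})$, so the case $r=0$ gives \eqref{diff}.

Finally, any two $H^s$ solutions on $[0,T]$ lie in some ball of $Y^s_T$. If their data agree, then \eqref{contraction}, applied on consecutive short intervals, shows that they coincide.
\end{proof}

In particular, a solution can be continued for as long as its $H^s$ norm stays bounded.

\begin{cor}\label{cor:cons}
Let $s>\frac34$ and let $v$ be an $H^s$ solution on $[0,T]$.
\begin{enumerate}
\item[(i)] If $v_0\in H^{s'}$ with $s'>s$, then $v$ is an $H^{s'}$ solution on $[0,T]$.
\item[(ii)] The mass of $v$ is conserved. If $v_0\in H^1$, so is the energy.
\end{enumerate}
\end{cor}

\begin{proof}
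(i) By induction we may assume that $s'\le s+1$. Lemma \ref{lem:tri} with $r=s$, applied on intervals of length at most $1$, shows that $v(t)-U(t)v_0$ is bounded in $H^{s+1}$ on $[0,T]$. Hence $v$ is bounded in $H^{s'}$. The $H^{s'}$ solution with datum $v_0$ agrees with $v$ by uniqueness, so it continues up to time $T$.

(ii) If $v_0\in H^4$, then $v\in C([0,T];H^4)\cap C^1([0,T];H^1)$ by (i). Both laws follow on multiplying the equation by $v$ and by $\Delta v+\sigma v^3$ and integrating. In general, approximate $v_0$ by $H^4$ data. By (i) and \eqref{lip}, used with $s=1$ for the energy, the laws pass to the limit on each interval of local existence.
\end{proof}

\begin{rem}\label{rem:xsb}
The solutions in \cite{BFR} belong to the Bourgain space $X^T_{s,b}$ with $b=\frac12+$. By definition, this means that $U(-t)v\in H^b([0,T];H^s)$. Our solutions have this property even for $b=1$, since $\partial_x(v^3)\in L^2_TH^s$ by \eqref{tri}.

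Conversely, let $b>\frac12$. Fourier inversion in time writes any $u\in X^T_{0,b}$ as $\int e^{it\tau}U(t)f_\tau\,d\tau$ with $\int\norm{f_\tau}_{L^2}\,d\tau\lesssim\norm{u}_{X^T_{0,b}}$. So \eqref{kato} and \eqref{max} hold with $X^T_{0,b}$ in place of $Y^0_T$. The analogue of \eqref{square} holds by Plancherel's theorem, and the proof of Lemma \ref{lem:tri} applies unchanged. Hence every solution in $X^T_{s,b}$ is an $H^s$ solution, and our uniqueness statement covers that class.
\end{rem}

\section{Almost conservation of the energy}\label{S:almost}

Fix $\frac34<s<1$ and $\mu>0$, with $\mu<\norm{\varphi}_{L^2}$ if $\sigma=1$. By \eqref{GN}, there is $A=A(\mu)\ge1$ such that
\begin{equation}\label{coercive}
A^{-1}\norm{\nabla f}_{L^2}^2\le\E[f]\le A\norm{\nabla f}_{L^2}^2\qquad\text{if }f\in H^1,\ \norm{f}_{L^2}\le\mu.
\end{equation}
The constants in this section depend only on $s$ and $\mu$.

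\begin{propn}\label{prop:long}
There are $c,C>0$ with the following property. Let $0<\varepsilon\le1$, and let $v_0=g+h$, where $g\in H^1$ and $h\in H^s$ are real and
\[
\norm{v_0}_{L^2}+\varepsilon\le\mu,\qquad\norm{\nabla g}_{L^2}\le1,\qquad\norm{h}_{H^s}\le2,\qquad\norm{h}_{L^2}\le\varepsilon.
\]
Then the $H^s$ solution $v$ exists on $[0,c/\varepsilon]$, and $\norm{v(t)-U(t)h}_{H^1}\le C$ on this interval.
\end{propn}

\begin{proof}
Put $z(t)=v(t)-U(t)h$. By conservation of mass, $\norm{z(t)}_{L^2}\le\mu$ for as long as $v$ exists. By \eqref{coercive}, there is $B$ such that
\begin{equation}\label{B}
f\in H^1,\quad\norm{f}_{L^2}\le\mu,\quad\E[f]\le A+1\qquad\Longrightarrow\qquad\norm{f}_{H^1}\le B.
\end{equation}
Let $\delta=\delta(s,B+2)$ be given by Theorem \ref{thm:local}.

Suppose that $v$ exists up to time $t_0$, that $z(t_0)\in H^1$, and that $\E[z(t_0)]\le A+1$. Then $z(t_0)$ and $v(t_0)=z(t_0)+U(t_0)h$ both have $H^s$ norm at most $B+2$. Therefore $v$ extends to $J=[t_0,t_0+\delta]$, and the solution $w$ with $w(t_0)=z(t_0)$ also exists on $J$. By Corollary \ref{cor:cons} and \eqref{B},
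\[
\E[w(t)]=\E[z(t_0)],\qquad\norm{w(t)}_{H^1}\le B,\qquad t\in J.
\]
Since $v(t_0)-w(t_0)=U(t_0)h$, the difference estimate \eqref{diff} reads
\[
\norm{z(t)-w(t)}_{H^1}\le C_0\norm{h}_{L^2}\le C_0\varepsilon,\qquad t\in J.
\]
Thus $\norm{z(t)}_{H^1}\le B+C_0$ on $J$. As $\E$ is Lipschitz on bounded subsets of $H^1$, we also get
\begin{equation}\label{increment}
\E[z(t_0+\delta)]\le\E[z(t_0)]+C_1\varepsilon.
\end{equation}

Initially, $\E[z(0)]=\E[g]\le A$ by \eqref{coercive}. By \eqref{increment} and induction, the step above can be taken at $t_0=n\delta$ for every integer $0\le n\le1/(C_1\varepsilon)$. This proves the proposition with $c=\delta/C_1$ and $C=B+C_0$.
\end{proof}

\section{Proof of the main theorem}\label{S:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\frac34<s<1$. Choose $\mu>\norm{v_0}_{L^2}$, with $\mu<\norm{\varphi}_{L^2}$ if $\sigma=1$, and put $\kappa=1+\norm{v_0}_{H^s}$. For $N\ge1$ so large that $\norm{v_0}_{L^2}+N^{-1}\le\mu$, define $\lambda$ by
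\[
\lambda^s=\kappa N^{1-s}.
\]
The rescaled datum $v_{0,\lambda}$ from \eqref{scaling} has the same mass as $v_0$, and
\[
\norm{v_{0,\lambda}}_{\dot H^s}=\lambda^{-s}\norm{v_0}_{\dot H^s}\le N^{s-1}.
\]
Let $g$ and $h$ be its Fourier projections onto $\{|\zeta|\le N\}$ and $\{|\zeta|>N\}$. Then
\[
\norm{\nabla g}_{L^2}\le1,\qquad\norm{h}_{L^2}\le N^{-1},\qquad\norm{h}_{H^s}\le\norm{h}_{L^2}+\norm{h}_{\dot H^s}\le2.
\]
By Proposition \ref{prop:long} with $\varepsilon=N^{-1}$, the solution $v_\lambda$ exists on $[0,cN]$, and its $H^s$ norm is at most $C+2$ there. Undoing the scaling, we find that $v$ exists up to time
\[
cN\lambda^{-3}=c\,\kappa^{-3/s}N^{\frac{4s-3}{s}},
\]
and that $\norm{v(t)}_{\dot H^s}\le(C+2)\lambda^s$ until then.

The power of $N$ is positive because $s>\frac34$. Given $T$, take $N=N_0(1+T)^{\frac{s}{4s-3}}$, with $N_0$ large in terms of $s$, $\mu$, $\norm{v_0}_{L^2}$ and $\kappa$. Then $v$ exists on $[0,T]$, and
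\[
\sup_{t\in[0,T]}\norm{v(t)}_{H^s}\le\norm{v_0}_{L^2}+(C+2)\,\kappa N^{1-s}.
\]
This gives \eqref{growth}.

If $s\ge1$, the solution is global in $H^{7/8}$ by what we have just proved, and hence in $H^s$ by Corollary \ref{cor:cons}(i). For $s=1$, the bound \eqref{growth} follows from the conservation laws and \eqref{coercive}.

For every $s>\frac34$, uniqueness is part of Theorem \ref{thm:local}. Lipschitz dependence near $v_0$ follows by applying \eqref{lip} finitely many times, with $R=1+\sup_{[0,T]}\norm{v(t)}_{H^s}$.
\end{proof}

\end{document}
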